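\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\h}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E(\kappa,\tau)}
\newcommand{\g}{\mathfrak g}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[CMC surfaces of constant curvature in homogeneous 3-manifolds]{CMC surfaces with constant intrinsic curvature and isoparametric surfaces in all homogeneous 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

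\begin{abstract}
We complete the local classification of the surfaces with constant mean curvature and constant intrinsic curvature in homogeneous Riemannian $3$-manifolds. The remaining case, where the isometry group has dimension $3$, comprises $\mathrm{Sol}_3$ and almost all left invariant metrics on $3$-dimensional Lie groups. We prove that there the only such surfaces are pieces of cosets of $2$-dimensional subgroups. The same method classifies the isoparametric surfaces and the surfaces with constant principal curvatures. It follows that in every homogeneous $3$-manifold these two classes coincide and consist of the pieces of homogeneous surfaces, as Levi-Civita and Cartan proved for space forms.
\end{abstract}

\maketitle

\section{Introduction}

Consider the following conditions on a surface in a Riemannian $3$-manifold:
\begin{itemize}
\item its mean curvature $H$ and its intrinsic curvature $K$ are constant;
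\item its principal curvatures are constant;
\item it is \emph{isoparametric}, that is, locally the surface and all nearby parallel surfaces have constant mean curvature (CMC).
\end{itemize}
All three hold for a \emph{homogeneous} surface, that is, an orbit of a group of ambient isometries. In a space form they are equivalent, and by the work of Levi-Civita \cite{LC} and Cartan \cite{Ca} they characterize the open pieces of homogeneous surfaces. In other homogeneous $3$-manifolds the ambient curvature depends on the tangent plane, and the three conditions lead to different problems.

The isometry group of a simply connected homogeneous $3$-manifold has dimension $6$, $4$ or $3$. Dimension $6$ corresponds to the space forms and dimension $4$ to the spaces $\E$ with $\kappa\neq4\tau^2$. In $\E$, the second and third problems were solved by Dom\'inguez-V\'azquez and Manzano \cite{DVM}. The first was solved by Daniel \cite{Da} for minimal surfaces in $\s^2\times\R$ and $\h^2\times\R$, and by Daniel, Domingos and Vit\'orio \cite{DDV} in all other cases. Its answer includes surfaces that are not homogeneous.

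Dimension $3$ is the generic case. It contains the Thurston geometry $\mathrm{Sol}_3$ and almost every left invariant metric on $\mathrm{SU}(2)$, on $\widetilde{\mathrm{SL}}_2(\R)$ and on the solvable groups other than $\R^3$, the Heisenberg group and the dilation group of the plane. In these spaces the homogeneous surfaces \cite{DFO} and the totally umbilical surfaces \cite{MS} are known, and invariant surfaces of $\mathrm{Sol}_3$ with constant curvatures were studied in \cite{LM}. To our knowledge, none of the three problems had been solved there without a symmetry assumption. The tools of \cite{DDV}, namely the vertical Killing field, the Abresch--Rosenberg differential and the sister correspondence, are not available.

In this article we solve the three problems in all these spaces. We prove that a CMC surface with constant intrinsic curvature is part of a coset of a $2$-dimensional subgroup (Theorem \ref{thm-K}). The same holds for surfaces with constant principal curvatures (Theorem \ref{thm-pc}) and for isoparametric surfaces (Theorem \ref{thm-iso}). The results are local and allow any value of $H$.

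Together with the works above, this settles the three problems in every homogeneous $3$-manifold. The examples of \cite{Da,DDV} in $\E$ with $\kappa<0$ turn out to be the only non homogeneous CMC surfaces with constant intrinsic curvature (Theorem \ref{thm-all}). Isoparametric surfaces and surfaces with constant principal curvatures are always pieces of homogeneous ones (Theorem \ref{thm-cartan}).

We use the equations of the left invariant Gauss map, as in \cite{DM,MMPR,MP}. Each of the three conditions turns them into an overdetermined algebraic system. Instead of eliminating variables, we complexify this system and examine it where the tangent plane becomes degenerate. There it reduces to conditions on the Ricci tensor in complex null directions, which fail when the isometry group has dimension $3$. A precedent for looking at infinity is \cite[Lemma 3.2]{DDV}, which rests on the leading coefficients of a polynomial in the angle function.

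Section \ref{sec2} describes the null directions of a metric Lie group and the equations of the Gauss map. Section \ref{sec3} contains the analysis at infinity and the classification for constant $H$ and $K$. Section \ref{sec4} treats constant principal curvatures and isoparametric surfaces. Section \ref{sec5} gathers the statements for arbitrary homogeneous $3$-manifolds. All surfaces are smooth, connected and immersed.

\section{The null directions and the Gauss map}\label{sec2}

\subsection{Preliminaries}

A simply connected homogeneous $3$-manifold whose isometry group has dimension $3$ is isometric to a Lie group $G$ with a left invariant metric. \emph{In Sections \ref{sec2}, \ref{sec3} and \ref{sec4}, $G$ denotes such a space.} We orient its Lie algebra $\g$ of left invariant fields, and we define $\Gamma:\g\to\g$ by $\nabla_VW=\Gamma V\times W$. One of the following holds (see \cite{Mi} and \cite[Section 2]{MP}).

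\begin{itemize}
\item[(U)] $G$ is unimodular and $\Gamma$ is symmetric. The eigenvalues of $\Gamma$ are distinct, since otherwise a circle of rotations would act by isometric automorphisms.
\item[(N)] $G$ is not unimodular. Then $\g=\R^2\oplus\R E_3$ orthogonally, $\R^2$ is abelian, and $[E_3,V]=AV$ for $V\in\R^2$, with $\tr A\neq0$. We have $\det A\neq0$, since otherwise $G$ would be isometric to some $\E$. The symmetric part $B$ of $A$ is not scalar, since otherwise $G$ would be a hyperbolic space.
\end{itemize}
In case (N), for $V,W\in\R^2$,
\begin{gather}
\nabla_VW=\langle BV,W\rangle E_3,\quad \nabla_VE_3=-BV,\quad \nabla_{E_3}V=(A-B)V,\quad\nabla_{E_3}E_3=0,\label{conn}\\
\Ric|_{\R^2}=\tfrac12[A,A^t]-(\tr A)B,\quad \Ric(V,E_3)=0,\quad\Ric(E_3,E_3)=-\tr B^2.\label{ric}
\end{gather}
Our convention is $R(V,W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$. All tensors are extended $\C$-multilinearly.

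In any positive orthonormal basis of $\g$, set
\[m(s,t)=\big(1-st,\ i(1+st),\ s+t\big),\qquad n(t)=m(t,t).\]
The map $t\mapsto\C\,n(t)$ identifies $\C\mathbb P^1$ with the conic of null lines of $\g\otimes\C$. A change of basis acts on $t$ by a M\"obius transformation, and any given null line can be placed at $t=0$. We have
\[\langle n(s),n(t)\rangle=-2(s-t)^2,\quad \langle m(s,t),m(s,t)\rangle=(s-t)^2,\quad\langle m(s,t),n(s)\rangle=0,\]
as well as $n^\perp=\mathrm{span}(n,n')$ and $n\times n'=2i\,n$. The last identity gives
\begin{equation}\label{F}
\nabla_{n(s)}n(t)=F(s,t)\,n'(t)-F_2(s,t)\,n(t),\qquad F(s,t)=\tfrac i2\langle\Gamma n(s),n(t)\rangle,
\end{equation}
where $F_1,F_2$ denote the partial derivatives of the polynomial $F$. We introduce the polynomials
\begin{gather*}
f(t)=F(t,t),\qquad g(t)=F_2(t,t),\qquad h(t)=F_1(t,t),\\
\rho(s,t)=\Ric\big(m(s,t),m(s,t)\big),\qquad r(t)=\rho(t,t).
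\end{gather*}
A null line $\C\,n$ is called \emph{stationary} if $\nabla_nn$ is a multiple of $n$. By \eqref{F}, this means that $f$ vanishes at the corresponding parameter.

\begin{lemma}\label{lem-alg}
\begin{enumerate}
\item At a zero of $f$ we have $r=-h(g+h)$ and $gh\neq0$. Moreover, $g=h$ at this zero if and only if $G$ is unimodular.
\item The polynomial $r$ is not identically zero, and $\Ric$ vanishes on some null line which is not stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a zero of $f$, equation \eqref{F} and its derivatives give $\nabla_nn=-gn$ and, modulo $\C n$,
\[\nabla_{n'}n\equiv hn',\qquad\nabla_nn'\equiv0,\qquad[n',n]\equiv hn'.\]
Hence $R(n',n)n\equiv-(gh+h^2)n'$. The map $V\mapsto R(V,n)n$ kills $n$ and takes values in $n^\perp$, so its trace is $r=-h(g+h)$.

In case (U), $F$ is symmetric, so $g=h$. If $g=0$, then $\Gamma n$ is orthogonal to $n$ and $n'$, so $n$ is an eigenvector of $\Gamma$. This is impossible, because the eigenvectors of $\Gamma$ are multiples of real vectors.

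In case (N), write $n=V+kE_3$ with $\langle V,V\rangle=-k^2$. By \eqref{conn},
\[-gn=\nabla_nn=\langle BV,V\rangle E_3-kA^tV.\]
If $k=0$, then $V$ is null and $\langle BV,V\rangle=0$, so $B$ is scalar, which is excluded. Thus $k\neq0$, $A^tV=\beta V$ for some $\beta\in\C$, and $g=k\beta$. A nonzero vector $W\in\C^2$ orthogonal to $V$ satisfies $AW=\alpha W$, where $\alpha$ is the other eigenvalue of $A$. Since $W$ spans $n^\perp/\C n$ and $[W,n]=-k\alpha W$, we get $h=-k\alpha$. Therefore $gh=-k^2\det A\neq0$ and $g-h=k\tr A\neq0$.

(2) If $r\equiv0$, then $G$ is Einstein and has constant curvature. So $r\not\equiv0$, and $\Ric$ vanishes on some null line. Suppose that this line is stationary. By (1) we have $g+h=0$ there, so we are in case (N) with $\alpha=\beta$. In a suitable orthonormal basis of $\R^2$,
\[A=\begin{pmatrix}\alpha&\lambda\\0&\alpha\end{pmatrix},\qquad\alpha\lambda\neq0.\]
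Every stationary vector $n=(n_1,n_2,n_3)$ then has $n_1=0$. On the other hand, \eqref{ric} gives $\Ric(n,n)=\lambda n_1(\lambda n_1-2\alpha n_2)$ for every null vector. The null lines with $\lambda n_1=2\alpha n_2$ have the required property.
\end{proof}

\subsection{The equations of the Gauss map}

Let $\Sigma$ be an oriented $H$-CMC surface in $G$, with second fundamental form $\II$, shape operator $S$ and extrinsic curvature $K_e=\det S$. By left translation, we regard its unit normal $N$ as a map into the unit sphere of $\g$; this is the \emph{Gauss map}. Away from the poles, let
\[x=\frac{N_1+iN_2}{1-N_3},\qquad y=-\frac1{\bar x},\qquad\delta=x-y.\]
Then $N=m(x,y)/\delta$, and
\[X=n(x),\qquad Y=n(y)\]
are complex vector fields tangent to $\Sigma$. They are null, and $\langle X,Y\rangle=-2\delta^2$. We set
\[p=-\tfrac12\II(X,X),\qquad q=\tfrac12\II(Y,Y).\]

\begin{proposition}\label{prop-eq}
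With $m=m(x,y)$, we have
\begin{align}
Xx&=p-f(x),& Xy&=-F(x,y)-H\delta^2,\label{eqX}\\
Yy&=q-f(y),& Yx&=-F(y,x)+H\delta^2,\label{eqY}
\end{align}
and
\begin{gather}
[X,Y]=\big(F_2(y,x)-2H\delta\big)X-\big(F_2(x,y)-2H\delta\big)Y,\label{bracket}\\
Yp=2\big(2H\delta-F_2(y,x)\big)p-\delta\Ric(n(x),m),\label{codp}\\
Xq=2\big(2H\delta-F_2(x,y)\big)q+\delta\Ric(n(y),m),\label{codq}\\
K_e=H^2+\frac{pq}{\delta^4},\qquad\Ric(N,N)=\frac{\rho(x,y)}{\delta^2}.\label{Ke}
\end{gather}
\end{proposition}

\begin{proof}
We have $n'(x)=2X/\delta-2N$ and $n'(y)=2N-2Y/\delta$. By \eqref{F},
\begin{align*}
\nabla_YX&=\big(Yx+F(y,x)\big)n'(x)-F_2(y,x)X,\\
\nabla_XY&=\big(Xy+F(x,y)\big)n'(y)-F_2(x,y)Y,
\end{align*}
and there are similar formulas for $\nabla_XX$ and $\nabla_YY$. Since $\II(X,Y)=-2H\delta^2$, the normal components give \eqref{eqX} and \eqref{eqY}. The tangential components are
\[\nabla^\Sigma_YX=\big(2H\delta-F_2(y,x)\big)X,\qquad\nabla^\Sigma_XY=\big(2H\delta-F_2(x,y)\big)Y,\]
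which yields \eqref{bracket}. As $H$ is constant, $(\nabla_X\II)(Y,X)=0$. The Codazzi equation therefore reads
\[(\nabla_Y\II)(X,X)=\langle R(Y,X)X,N\rangle=-\langle X,Y\rangle\Ric(X,N),\]
and this is \eqref{codp}. Exchanging $X$ and $Y$ gives \eqref{codq}. Finally, \eqref{Ke} follows by computing $\det S$ in the frame $(X,Y)$.
\end{proof}

\section{CMC surfaces with constant intrinsic curvature}\label{sec3}

\subsection{Examples}

\begin{example}[Cosets of $2$-dimensional subgroups]\label{ex}
Let $L\subset G$ be a connected $2$-dimensional subgroup. A coset $uL$ is an orbit of $uLu^{-1}$, and so are its parallel surfaces. Hence it is isoparametric, and its principal and intrinsic curvatures are constant. Its Gauss map is constant. Conversely, if a surface has constant Gauss map $N$, then the left invariant distribution $N^\perp$ has an integral surface. So $N^\perp$ is a subalgebra, and the surface is part of a coset.

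These subgroups are easy to list. There are none in $\mathrm{SU}(2)$. In $\widetilde{\mathrm{SL}}_2(\R)$ they are the conjugates of the connected upper triangular subgroup. The other groups are semidirect products $\R^2\rtimes_A\R$, and their $2$-dimensional subalgebras are $\R^2$ and the planes containing a real eigenvector of $A$.
\end{example}

\subsection{The equations at infinity}

The Gauss equation is $K=K_e+\frac12\mathrm{Scal}-\Ric(N,N)$, and the scalar curvature of $G$ is constant. To treat our three problems together, we fix $\theta\in\R$ and consider a CMC surface $\Sigma$ with \emph{non constant Gauss map} such that
\begin{equation}\label{theta}
K_e-\theta\Ric(N,N)\ \text{ is constant.}
\end{equation}
Constant intrinsic curvature is the case $\theta=1$.

The surface is real analytic, because it has constant mean curvature. We restrict to a small disc. The complex valued real analytic functions on it form an integral domain, and $X,Y$ are $\C$-linear derivations of its field of fractions. All computations take place in this field. Neither $x$ nor $y$ is constant, and a change of basis of $\g$ applies the same M\"obius transformation to both.

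Let $a=p/\delta$ and $b=q/\delta$. Proposition \ref{prop-eq} and \eqref{theta} give, for some constant $C$,
\begin{gather}
ab=\theta\rho(x,y)+C\delta^2=\theta r+O(\delta),\label{ab}\\
Xx=\delta a-f,\qquad Yx=-f+O(\delta),\label{dx}\\
X\delta=\delta\big(a-g+O(\delta)\big),\qquad Y\delta=\delta\big(-b-g+O(\delta)\big),\label{dd}\\
Ya=a\big(b-g+O(\delta)\big)-r+O(\delta),\label{Ya}\\
Xb=b\big(-a-g+O(\delta)\big)+r+O(\delta),\label{Xb}\\
[X,Y]=\big(g+O(\delta)\big)X-\big(g+O(\delta)\big)Y.\label{br}
\end{gather}
Here $f,g,r$ are evaluated at $x$, and each $O(\delta)$ is a polynomial in $x,y$ divisible by $\delta$. Although $\delta$ never vanishes on $\Sigma$, these are algebraic identities, so we may study them along $\delta=0$. There are two cases, according to whether $x$ and $y$ are algebraically independent over $\C$.

Suppose first that they are independent, and let $k$ be an algebraic closure of $\C(x)$. If $a$ and $b$ are algebraic over $\C(x,y)=\C(x,\delta)$, then the field $\C(x,\delta,a,b)$ embeds in the field of Puiseux series in $\delta$ with coefficients in $k$. Derivations extend uniquely to algebraic extensions, so on this field
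\begin{equation}\label{chain}
X=(Xx)\,\partial_x+(X\delta)\,\partial_\delta,\qquad Y=(Yx)\,\partial_x+(Y\delta)\,\partial_\delta,
\end{equation}
where $\partial_x$ and $\partial_\delta$ act term by term.

\begin{lemma}\label{lem-2}
Assume that $x$ and $y$ are algebraically independent. Then $\theta\notin\{0,1\}$, and $a,b$ are algebraic over $\C(x,y)$. In any Puiseux expansion, one of $a,b$ has positive order and the other has negative order.
\end{lemma}

\begin{proof}
If $p=0$ or $q=0$, then \eqref{codp} or \eqref{codq} is a polynomial identity in $x,y$ which implies $r\equiv0$. Hence $ab\neq0$. By \eqref{ab}--\eqref{Xb}, the field $\F=\C(x,\delta,a)$ contains $b$ and is stable under $X$ and $Y$.

If $a$ is algebraic over $\C(x,\delta)$, we fix a Puiseux expansion. Otherwise we expand the elements of $\F$ in powers of $\delta$ with coefficients in $\C(x,a)$. In both cases, let $\mathcal O\subset\F$ be the local ring of elements of nonnegative order. We set
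\[\omega=2g-\frac{fr'}{r}\in\C(x).\]

\emph{Step 1: if $a$ is algebraic and $a$ or $b$ has order $j>0$, then $j\theta=1-\theta$.}
Suppose that $b$ has order $j>0$. By \eqref{chain},
\[Xb=(\delta a-f)\,\partial_xb+\big(a-g+O(\delta)\big)\,\delta\partial_\delta b.\]
Since $ab\in\mathcal O$, the right side lies in $\mathcal O$ and has the same constant term as $jab$, namely $j\theta r$. By \eqref{Xb}, this constant term is $(1-\theta)r$. If $a$ has order $j>0$, we use \eqref{Ya} in the same way and find $-j\theta r=(\theta-1)r$.

\emph{Step 2: $\theta\neq0$.}
Suppose that $\theta=0$, so that $ab=C\delta^2$ with $C\neq0$. If $a$ is algebraic, then $a$ or $b$ has positive order, contrary to Step 1. So $a$ is transcendental. By \eqref{dd} and \eqref{Xb},
\[Xa=w\,\delta^{-2}\mod\delta^{-1}\mathcal O,\qquad w=-a^2r/C.\]
Thus $X(\mathcal O)\subset\delta^{-2}\mathcal O$ and $X(\delta\mathcal O)\subset\delta^{-1}\mathcal O$. The derivation $Y$ preserves $\mathcal O$ and $\delta\mathcal O$. Modulo $\delta\mathcal O$ it satisfies
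\[Yx=-f,\qquad Ya=-ga-r,\qquad Y\delta/\delta=-g.\]
We apply \eqref{br} to $a$ and compare the coefficients of $\delta^{-2}$. This gives $-gw-(Yw+2gw)=gw$ in $\C(x,a)$, that is,
\[0=(Y+4g)(a^2r)=a^2r\omega-2ar^2.\]
This is impossible, since $a$ is transcendental and $r\neq0$.

\emph{Step 3: $a$ and $b$ cannot both have order $0$.}
Suppose that they do. Then $X$ and $Y$ preserve $\mathcal O$ and its maximal ideal. In the algebraic case this follows from \eqref{chain}. In the transcendental case it holds because the derivatives of $x$ and $a$, and the logarithmic derivatives of $\delta$, lie in $\mathcal O$; for $Xa$ we use \eqref{ab} and \eqref{Xb}. So $X$ and $Y$ act on the residue field, where $a\neq0$ and
\begin{gather*}
Xx=Yx=-f,\qquad ab=\theta r,\qquad[X,Y]=g(X-Y),\\
(Y+g)a=(\theta-1)r,\qquad(X+g)b=(1-\theta)r.
\end{gather*}
The derivation $Z=X-Y$ kills $x$. Differentiating $ab=\theta r$, we get
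\begin{equation}\label{Za}
Za=a\omega+(1-\theta)\Big(r-\frac{a^2}\theta\Big).
\end{equation}
Since $[Z,Y]=gZ$ and $Z(Ya)=-gZa$, we have $(Y+2g)Za=0$. On the other hand,
\begin{gather*}
(Y+2g)(a\omega)=(\theta-1)r\omega+a(g\omega-f\omega'),\\
(Y+2g)r=r\omega,\qquad(Y+2g)a^2=2(\theta-1)ra.
\end{gather*}
Applying $Y+2g$ to \eqref{Za} and dividing by $a$, we obtain the following identity of rational functions:
\begin{equation}\label{ledger}
f\omega'-g\omega=\frac{2(1-\theta)^2}{\theta}\,r.
\end{equation}
By Lemma \ref{lem-alg}, we may assume that the basis of $\g$ was chosen so that $r(0)=0$ and $f(0)\neq0$. Then $\omega$ has a simple pole at $0$, and the left side of \eqref{ledger} has a double pole. The right side is a polynomial, a contradiction.

We now conclude. Since $\theta\neq0$, the product $ab$ has order $0$. If $a$ were transcendental, both factors would have order $0$, contrary to Step 3. So $a$ is algebraic, and the orders of $a$ and $b$ are $\pm j$ with $j>0$. Step 1 then gives $\theta\neq1$.
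\end{proof}

\begin{remark}
By \eqref{F}, $\omega r=(\nabla_n\Ric)(n,n)$. So $\omega$ is the logarithmic derivative of $\Ric(\gamma',\gamma')$ along complex null geodesics $\gamma$. In $\E$ the quantity $\Ric(\gamma',\gamma')$ is constant, since the vertical field is Killing. Thus \eqref{ledger} holds identically there when $\theta=1$, in agreement with the existence of the examples of \cite{Da,DDV}.
\end{remark}

Suppose now that $x$ and $y$ are algebraically dependent. Then $\C(x,y)$ is the function field of a compact Riemann surface $\mathcal C$. We have $Xx=\frac{dx}{dy}Xy$ and $Yy=\frac{dy}{dx}Yx$. By \eqref{eqX} and \eqref{eqY}, it follows that $a$ and $b$ are meromorphic functions on $\mathcal C$, and that $X$ and $Y$ are meromorphic vector fields on $\mathcal C$.

The image of $(x,y):\mathcal C\to\C\mathbb P^1\times\C\mathbb P^1$ is a curve, so it meets the diagonal. A point of $\mathcal C$ where $x=y$ will be called a \emph{point at infinity}. When working at such a point, we choose the basis of $\g$ so that $x=y=0$ there. We write $u=o(v)$ if $\ord u>\ord v$ and $u=O(v)$ if $\ord u\geq\ord v$. We denote by $\varepsilon$ one of the functions $x,y$ of least order, and we set $j(u)=\ord u/\ord\delta$. For every nonzero meromorphic function $u$,
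\begin{equation}\label{logder}
Xu=\big(j(u)u+o(u)\big)\frac{X\delta}\delta,\qquad Yu=\big(j(u)u+o(u)\big)\frac{Y\delta}\delta.
\end{equation}
In particular, if $u$ and $X\delta/\delta$ are finite at the point, then $Xu$ vanishes there; the same is true for $Y$. The subscript $0$ will indicate values at the point.

\begin{lemma}\label{lem-1}
Assume that $x$ and $y$ are algebraically dependent. At any point at infinity, $a$ and $b$ are finite, $f_0=0$, $g_0r_0\neq0$, and
\begin{equation}\label{values}
a_0=-b_0=\frac{(\theta-1)r_0}{g_0},\qquad(1-\theta)^2r_0+\theta g_0^2=0.
\end{equation}
In particular $\theta\notin\{0,1\}$. Moreover, with $\sigma=a_0-g_0$,
\begin{equation}\label{linear}
\sigma j(y)y+h_0x+g_0y=o(\varepsilon),\qquad\sigma j(x)x+g_0x+h_0y=o(\varepsilon).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ab}, at least one of $a,b$ is finite. By \eqref{dd} and \eqref{logder}, $Xy$ vanishes at the point if $a$ is finite, and $Yx$ vanishes if $b$ is finite. In either case \eqref{eqX} or \eqref{eqY} gives $f_0=0$. Hence $g_0h_0\neq0$ by Lemma \ref{lem-alg}.

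Suppose that $a$ has a pole, so that $b$ vanishes. The value of $Ya/a$ at the point is $-j(a)g_0$ by \eqref{dd} and \eqref{logder}, and it is $-g_0$ by \eqref{Ya}. This is impossible, as $j(a)<0$. In the same way, \eqref{Xb} shows that $b$ has no pole.

Consequently $Ya$ and $Xb$ vanish at the point. Equations \eqref{ab}, \eqref{Ya} and \eqref{Xb} give
\[a_0b_0=\theta r_0,\qquad g_0a_0=(\theta-1)r_0=-g_0b_0.\]
So both $X\delta/\delta$ and $Y\delta/\delta$ take the value $\sigma$. Since $F(x,y)=h_0x+g_0y+O(\varepsilon^2)$, we obtain \eqref{linear} from \eqref{eqX}, \eqref{eqY} and \eqref{logder}.

It remains to prove that $r_0\neq0$, as \eqref{values} then follows. If $r_0=0$, then $\sigma=-g_0$, and $h_0=-g_0$ by Lemma \ref{lem-alg}. So \eqref{linear} becomes
\[j(y)y=-\delta+o(\varepsilon),\qquad j(x)x=\delta+o(\varepsilon).\]
Adding these equations, we see that $x$ and $y$ have the same order and that $x+y=o(\varepsilon)$. Then $\delta=2x+o(\varepsilon)$ and $j(x)=1$, and the second equation reads $x=2x+o(\varepsilon)$. This is absurd.
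\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm-K}
Let $G$ be a simply connected homogeneous $3$-manifold whose isometry group has dimension $3$. A surface in $G$ has constant mean curvature and constant intrinsic curvature if and only if it is part of a coset of a $2$-dimensional subgroup.
\end{theorem}

\begin{proof}
Such a surface satisfies \eqref{theta} with $\theta=1$. By Lemmas \ref{lem-2} and \ref{lem-1}, its Gauss map is locally constant. The conclusion and the converse follow from Example \ref{ex}.
\end{proof}

\section{Constant principal curvatures and isoparametric surfaces}\label{sec4}

\begin{theorem}\label{thm-pc}
A surface in $G$ has constant principal curvatures if and only if it is part of a coset of a $2$-dimensional subgroup.
\end{theorem}

\begin{proof}
Such a surface has constant mean curvature and satisfies \eqref{theta} with $\theta=0$. We conclude again by Lemmas \ref{lem-2} and \ref{lem-1} and Example \ref{ex}.
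\end{proof}

Isoparametric surfaces correspond to $\theta=\frac12$. This value is not excluded by the two lemmas, and each of them needs a complement.

\begin{lemma}\label{lem-riccati}
An isoparametric surface in $G$ satisfies \eqref{theta} with $\theta=\frac12$. Moreover, $b\,r(x)-a\,r(y)$ is a polynomial in $x$ and $y$.
\end{lemma}

\begin{proof}
Along the normal geodesics, the shape operators of the parallel surfaces satisfy $S'=S^2+R_N$, where $R_N=R(\cdot,N)N$. Hence the functions
\begin{align*}
(\tr S)'&=4H^2-2K_e+\Ric(N,N),\\
(\tr S)''&=2\tr S^3+2\tr(SR_N)+(\nabla_N\Ric)(N,N)
\end{align*}
are constant on the surface. The first one gives \eqref{theta}. We have $\langle R_NX,X\rangle=\Ric(X,X)=r(x)$, and likewise for $Y$. Therefore
\[\tr(SR_N)=H\Ric(N,N)+\frac{b\,r(x)-a\,r(y)}{2\delta^3}.\]
Finally, $\tr S^3=8H^3-6HK_e$ is an affine function of $\Ric(N,N)$, and $N=m(x,y)/\delta$. Multiplying $(\tr S)''$ by $\delta^3$ gives the second assertion.
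\end{proof}

\begin{lemma}\label{lem-half}
Let $\Sigma$ be a CMC surface in $G$ with non constant Gauss map that satisfies \eqref{theta} with $\theta=\frac12$. Then $x$ and $y$ are algebraically independent.
\end{lemma}

\begin{proof}
Suppose that they are dependent, and consider any point at infinity of $\mathcal C$. By Lemma \ref{lem-1},
\[r_0=-2g_0^2,\qquad a_0=-b_0=g_0,\qquad\sigma=0.\]
Then \eqref{linear} forces $h_0^2=g_0^2$. Since $r_0\neq0$, Lemma \ref{lem-alg} shows that $h_0=g_0$ and that $G$ is unimodular. So $F$ is symmetric and $x+y=o(\varepsilon)$. Hence
\begin{equation}\label{half}
x=\tfrac12\delta+o(\delta),\qquad y=-\tfrac12\delta+o(\delta).
\end{equation}

We claim that $F(x,y)/\delta^2$ is constant. By \eqref{ab} and \eqref{Ya}, we have $Ya=-g_0(a-a_0)+O(\delta)$. If $a$ is not constant, then $Ya=o(a-a_0)$ by \eqref{logder}, because $\sigma=0$. In any case $a=g_0+O(\delta)$. It follows from \eqref{dd} and \eqref{half} that $X\delta$ and $Xy$ are $O(\delta^2)$. By \eqref{eqX}, the function
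\[\frac{F(x,y)}{\delta^2}=\frac i2\big(\langle\Gamma N,N\rangle-\tr\Gamma\big)\]
is finite at the point. This function does not depend on the basis of $\g$, and it can only have poles at points at infinity. So it is holomorphic on $\mathcal C$, and equals a constant $c$.

Equations \eqref{eqX} and \eqref{eqY} now read
\[Xy=-(H+c)\delta^2,\qquad Yx=(H-c)\delta^2.\]
By \eqref{half}, $X\delta=2(H+c)\delta^2+o(\delta^2)$ and $Y\delta=2(H-c)\delta^2+o(\delta^2)$. Therefore $[X,Y]\delta=O(\delta^3)$, whereas \eqref{br} gives $[X,Y]\delta=4cg_0\delta^2+o(\delta^2)$. Thus $c=0$, that is, $F(x,y)=0$.

Using \eqref{half} again, we get
\begin{align*}
Xx&=H\delta^2+o(\delta^2),& f(x)&=g_0\delta+o(\delta),\\
Yy&=-H\delta^2+o(\delta^2),& f(y)&=-g_0\delta+o(\delta).
\end{align*}
Since $p=f(x)+Xx$ and $q=f(y)+Yy$, this yields
\[ab=\frac{f(x)f(y)-F(x,y)^2}{\delta^2}-2g_0H\delta+o(\delta).\]
The numerator of the fraction is a symmetric polynomial in $x,y$ vanishing on the diagonal, so the fraction is a symmetric polynomial. By \eqref{ab}, $ab$ is also a symmetric polynomial in $x,y$. As $x+y$ and $xy$ are $o(\delta)$, every symmetric polynomial equals a constant plus $o(\delta)$. Hence $H=0$.

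We conclude that $Xy=Yx=0$, and then $Xx=\frac{dx}{dy}Xy=0$. So $x$ is constant, a contradiction.
\end{proof}

\begin{theorem}\label{thm-iso}
A surface in $G$ is isoparametric if and only if it is part of a coset of a $2$-dimensional subgroup.
\end{theorem}

\begin{proof}
Suppose that an isoparametric surface has non constant Gauss map. By Lemmas \ref{lem-riccati} and \ref{lem-half}, $x$ and $y$ are algebraically independent. By Lemma \ref{lem-2}, exactly one of $a,b$ has negative order in a Puiseux expansion in $\delta$. Since $r(x)$ and $r(y)$ have order $0$, the function $b\,r(x)-a\,r(y)$ has negative order. This contradicts Lemma \ref{lem-riccati}. We conclude by Example \ref{ex}.
\end{proof}

Since $\mathrm{SU}(2)$ has no $2$-dimensional subgroup, the three theorems have the following consequence.

\begin{corollary}
Endow $\mathrm{SU}(2)$ with a left invariant metric which is neither round nor a Berger metric. Then, even locally, it contains no CMC surface with constant intrinsic curvature, no surface with constant principal curvatures and no isoparametric surface.
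\end{corollary}

\section{Classification in all homogeneous 3-manifolds}\label{sec5}

We recall what is known when the isometry group is larger. In a space form, each of the three conditions of the introduction characterizes the pieces of homogeneous surfaces \cite{LC,Ca}. In $\E$ with $\kappa\neq4\tau^2$, we use the following two results.

\begin{itemize}
\item By \cite{DVM}, a surface is isoparametric if and only if it has constant principal curvatures, if and only if it is part of a homogeneous surface. The homogeneous surfaces are the vertical cylinders over curves of constant curvature, the horizontal slices when $\tau=0$, and the parabolic helicoids, which are called (generalized) ARL-surfaces in \cite{DDV}.
\item By \cite[Theorem 4.2]{Da} and \cite[Theorems 3.3 and 4.6]{DDV}, a CMC surface with constant intrinsic curvature is part of one of these homogeneous surfaces or of one of the exceptional surfaces listed in the next theorem.
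\end{itemize}

\begin{theorem}\label{thm-all}
Let $M$ be a simply connected homogeneous $3$-manifold, and let $\Sigma$ be an $H$-CMC surface in $M$ with constant intrinsic curvature $K$. Then either $\Sigma$ is part of a homogeneous surface, or $M=\E$, $K=4H^2+\kappa<0$, and one of the following holds:
\begin{itemize}
\item $H=0$, $\tau=0$ and $\Sigma$ is part of an associate surface of the parabolic generalized catenoid \cite{Da};
\item $H=0$, $\tau\neq0$ and $\Sigma$ is part of the surface of \cite[Example 4.3]{DDV}, which is invariant by parabolic isometries;
\item $H\neq0$ and $\Sigma$ is part of one of the helicoidal surfaces of \cite[Examples 3.1 and 4.4]{DDV}.
\end{itemize}
\end{theorem}

\begin{proof}
If the isometry group of $M$ has dimension $3$, apply Theorem \ref{thm-K} and Example \ref{ex}. Otherwise apply the results just recalled.
\end{proof}

\begin{theorem}\label{thm-cartan}
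For a surface $\Sigma$ in a simply connected homogeneous $3$-manifold, the following are equivalent:
\begin{itemize}
\item $\Sigma$ is isoparametric;
\item $\Sigma$ has constant principal curvatures;
\item $\Sigma$ is part of a homogeneous surface.
\end{itemize}
\end{theorem}

\begin{proof}
The last condition implies the other two. The converse implications follow from Theorems \ref{thm-pc} and \ref{thm-iso} when the isometry group has dimension $3$, and from \cite{LC,Ca,DVM} otherwise.
\end{proof}

\end{document}
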